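# Charge transfer and Madelung field statistics in metallic alloys to all orders in the disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** In first-principles studies of disordered alloys, the excess charge of an atom follows its Madelung potential along a nearly perfect straight line. The disordered Hartree theory of Ho *et al.* recovers this "qV" trend at first order in the impurity potential. We treat that theory without expanding it. A sum rule shows that the fully resummed density response of a tight-binding metal has a positive lower bound, uniformly in the system size and down to zero temperature. When the intra-atomic Coulomb energy $U_\alpha$ of each species is retained, this bound yields a proof of the qV relation. For hopping $t$ small compared with the intersite Coulomb energy $g$, the slope is $-1/U_\alpha$ up to a relative error $O(t/g)$, and the correlation coefficient obeys $1-\rho_\alpha^2=O(t^2/g^2)$. These results allow any number of species, short-range order, and disorder up to a fixed fraction of $g$, which can far exceed the bandwidth. We also obtain the leading corrections, which show that the exponent in the bound on $1-\rho_\alpha^2$ is optimal.

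## I. INTRODUCTION

Mixing several elements on one crystal lattice gives each atom its own chemical surroundings. Atoms of the same element then gain or lose different amounts of charge, and they feel different electrostatic fields. In high-entropy alloys [1,2], where no element acts as a host, every site is affected.

Supercell calculations reveal a simple pattern in these fluctuations. For each species, the charge transfer and the Madelung potential lie on a line with very little scatter. Faulkner, Wang and Stocks found this qV relation in binary alloys [3], and it persists in high-entropy alloys, where it has been used to correct the coherent-potential approximation (CPA) [4]. Existing explanations fall into two groups.

- *Local models.* Point-charge models [5], Thomas–Fermi theory [6] and generalized single-site approximations [7] all produce qV trends. The charge excess functional of Bruno, Zingales and Wang [8], like electronegativity equalization in chemistry [9], makes the line exact by construction. These approaches simplify the nonlocal quantum response at the outset, so they do not bound the scatter that it causes.
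- *Linear response.* Ho *et al.* [10] retain the nonlocal response in a disordered Hartree model and compute slopes and line widths at first order. They have since applied the linearized theory to multicomponent alloys and compared it with supercell data [11]. Its slope is the same for all species, and the omitted orders are not controlled. The ACKS2 model [12] makes a related truncation for molecules.

Site energies in real alloys need not differ by a small fraction of the bandwidth. We therefore ask whether the qV relation survives multiple scattering to all orders, and what makes the line so thin. With $w$ denoting the disorder strength, we establish the following.

1. The first-order formulas of Ref. [10] become exact when the Lindhard function is replaced by a matrix $K$. This matrix has an explicit positive lower bound that does not depend on the arrangement of the atoms [Eq. (11)].
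2. With the intra-atomic Coulomb term included, each species has its own qV line, whose relative width is $O(t/g)$ for all $w$ up to a fixed fraction of $g$ [Eq. (21)].
3. For the random simple cubic alloy, the leading corrections to the slopes and widths are explicit [Eq. (24)]. They are controlled by $w/g$ and $t/g$, and $w/t$ need not be small.
4. For arbitrary $w$ and $t\ll g$, the charges follow the same lines, cut off where a site becomes empty or full [Eq. (25)].

The main tool is the sum rule (9). It was suggested by Frenkel's integral formula [13] and the operator layer cake theorem of Cheng and Liu [14], which concern the spectral decomposition of a matrix depending linearly on a parameter. Ours is a trigonometric counterpart for Bloch Hamiltonians. The resulting inequality runs in the opposite direction to the positive-density Lieb–Thirring inequality [15], which bounds the response of a Fermi sea from above.

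## II. THEORETICAL FRAMEWORK

### A. The disordered Hartree model with intra-atomic repulsion

We place spinless electrons on a simple cubic (sc), bcc or fcc lattice with unit nearest-neighbor distance. Species $\alpha$ are arranged arbitrarily in a supercell with equal sides and $N$ sites, which is repeated periodically. A site of species $\alpha$ has $\epsilon_i=\epsilon_\alpha$ and $U_i=U_\alpha$. The Hamiltonian is

$$
\hat H=-t\sum_{\langle ij\rangle}(\hat c_i^\dagger \hat c_j+\mathrm{h.c.})+\sum_i v_i\,\hat c_i^\dagger \hat c_i
\quad;\quad v_i=\epsilon_i+U_i\,\delta n_i+\phi_i . \tag{1}
$$

Writing $H$ for its one-particle matrix, the charge transfer and Madelung field are

$$
\delta n_i=f(H)_{ii}-\bar n\quad;\quad
\phi_i=\bar\phi+\sum_{j\ne i}V^C_{ij}\,\delta n_j\quad;\quad V^C_{ij}=\frac{g}{|\mathbf r_i-\mathbf r_j|}. \tag{2}
$$

Here $f$ is the Fermi function at temperature $T$, with the chemical potential $\mu$ that gives the clean band the filling $\bar n\in(0,1)$. The Madelung sum is an Ewald sum, and its free constant $\bar\phi$ is fixed by neutrality, $\sum_i\delta n_i=0$. We choose the zero of energy so that the extreme values of $\epsilon_\alpha$ are $\pm w$.

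The main text of Ref. [10] sets $U_\alpha=0$, although a local term of this form appears in its appendix on exchange and correlation. The Hartree potential of a real alloy also contains such a term: a charge cloud confined to a sphere of radius $1/2$ has a self-interaction of at least $2g$. From Sec. II D onward we therefore assume

$$
U_\alpha>2g . \tag{3}
$$

This makes the Coulomb energy positive. Without such a term, the Fourier transform of $V^C$ is negative at the sc zone corner, and the half-filled band is unstable there as $T\to0$.

We take $0<T\le t$. The letters $c$ and $C$ denote positive constants that depend only on the lattice, on $\bar n$ and on the ratios $U_\alpha/g$. They are independent of $N$, $T$, $w$, $g/t$ and the arrangement, so our bounds persist as $T\to0$. We write $\|x\|^2=N^{-1}\sum_i|x_i|^2$.

### B. Resumming the density response

Let $v$ be any potential with the period of the supercell. On a wave $e^{i\mathbf k\cdot\mathbf r_i}x_i$ with $x$ periodic, $H$ acts through an $N\times N$ matrix $H_{\mathbf k}$. Its kinetic part is diagonal in the supercell plane waves $\mathbf p$, with eigenvalues given by the band energies $\xi_{\mathbf k+\mathbf p}$.

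Let $\mathbf 1$ be the vector with all entries equal to one, and let $\int_{\mathbf k}$ be the average over the Brillouin zone of the underlying lattice. Expanding a site orbital in plane waves gives $n=\int_{\mathbf k}f(H_{\mathbf k})\mathbf 1$. The matrix $L_{\mathbf k}=H_{\mathbf k}-\xi_{\mathbf k}$ satisfies $L_{\mathbf k}\mathbf 1=v$. Hence, exactly,

$$
\delta n=-K[v]\,v\quad;\quad K[v]=\int_{\mathbf k}\psi_{\mathbf k}(L_{\mathbf k})\quad;\quad
\psi_{\mathbf k}(x)=\frac{f(\xi_{\mathbf k})-f(\xi_{\mathbf k}+x)}{x}. \tag{4}
$$

The matrix $K[v]$ is Hermitian, positive and continuous in $v$. Substituting it in Eq. (1) gives

$$
\left(K^{-1}+U+V^C\right)\delta n=-\epsilon-\bar\phi . \tag{5}
$$

At $v=0$, $K$ is the Lindhard matrix $\chi$, with eigenvalues $\chi_{\mathbf p}=-(A+B_{\mathbf p})$ in the notation of Ref. [10]. Replacing $K$ by $\chi$ in Eq. (5) gives the first-order theory.

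To go further we need a bound on $K^{-1}$. This is delicate at low temperature, since $v$ can localize the states at the Fermi level or open a gap there.

### C. A sum rule and a lower bound on the response

Write $\int_E=\int dE\,[-f'(E)]$ and $y=\xi_{\mathbf k}-E$. Let $\mathbb I[\cdot]$ be the indicator function, which becomes a spectral projector when its argument is a matrix. For $x\neq0$,

$$
\psi_{\mathbf k}(x)=\int_E\psi_{\mathbf kE}(x)\quad;\quad \psi_{\mathbf kE}(x)=\frac{\mathbb I[-x/y>1]}{|x|}. \tag{6}
$$

Use coordinates $\mathbf k=(\theta,\mathbf k_\perp)$ dual to three primitive nearest-neighbor vectors. On all three lattices, a hop changes the first lattice coordinate by at most one. At fixed $\mathbf k_\perp$ we can therefore shift the origin of $\theta$ so that

$$
\xi_{\mathbf k}=\xi_\perp-\tau\cos\theta\quad;\quad
H_{\mathbf k}=H_\perp-\tfrac12\left(e^{i\theta}Y^\dagger+e^{-i\theta}Y\right). \tag{7}
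$$

Here $\tau=\tau(\mathbf k_\perp)\ge0$, with maximum $\tau_*$. The matrix $Y$ is diagonal in plane waves, and its entries have modulus at most $\tau_*$. The potential enters only through $H_\perp$.

Suppose that $|v_i|<M$ at every site, and define

$$
d=\max\{\tau-|E-\xi_\perp|,\,0\}\quad;\quad D=M+\max_{\mathbf k}|\xi_{\mathbf k}-E|\quad;\quad \lambda_0=D/d . \tag{8}
$$

The condition $d>0$ selects the lines in the zone that cross the energy $E$. On these lines $\lambda_0\tau\ge D>\tau_*$.

For such a line, suppose that $L_{\mathbf k}$ is invertible at the two crossing points. Appendix A shows that, for every $\lambda_1>\lambda_0$,

$$
\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{|\sin\theta|}{|y|}\;
\mathbb I\!\left[1+\lambda_0<-\frac{L_{\mathbf k}}{y}<1+\lambda_1\right]
=\frac1\pi\int_{\lambda_0}^{\lambda_1}\mathrm{Re}\,(Y+\lambda\tau)^{-1}\,d\lambda , \tag{9}
$$

where Re denotes the Hermitian part. The projectors on the left contain the potential to all orders, but the right side is independent of it.

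The invertibility assumption is harmless. After adding an arbitrarily small constant to $v$, the analytic function $\det L_{\mathbf k}$ is not identically zero. Its zeros then form a null set, as does their image under the smooth map $\mathbf k\mapsto(\xi_{\mathbf k},\mathbf k_\perp)$. Thus Eq. (9) holds for almost every $(E,\mathbf k_\perp)$ with $d>0$. By continuity of $K$, the constant can be removed from the final inequality.

Now define

$$
s_{\mathbf kE}(x)=\frac{|\sin\theta|\;\mathbb I[-x/y>1+\lambda_0]}{|x|}
$$

when $d>0$, and $s_{\mathbf kE}=0$ otherwise. Then $0\le s_{\mathbf kE}\le\psi_{\mathbf kE}$. Multiplying Eq. (9) by $(1+\lambda_1)^{-2}$ and integrating over $\lambda_1>\lambda_0$ gives

$$
\int\frac{d\theta}{2\pi}\,s_{\mathbf kE}(L_{\mathbf k})
=\frac1\pi\int_{\lambda_0}^\infty\frac{\mathrm{Re}\,(Y+\lambda\tau)^{-1}}{1+\lambda}\,d\lambda
\;\ge\;\frac{1}{\pi\tau_*(1+\lambda_0)} . \tag{10}
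$$

In the last step we used $\mathrm{Re}\,(z+\lambda\tau)^{-1}\ge(\tau_*+\lambda\tau)^{-1}\ge[\tau_*(1+\lambda)]^{-1}$, valid for $|z|\le\tau_*<\lambda\tau$.

Averaging over $\mathbf k_\perp$ and $E$, we find $K[v]=S+\Gamma[v]$. The part $S$, which comes from $s$, is the same for all potentials bounded by $M$. The part $\Gamma$, which comes from $\psi-s$, is positive semidefinite. Therefore, as a matrix inequality,

$$
\boxed{\;K[v]\ \ge\ \kappa\quad;\quad
\kappa=\frac1{\pi\tau_*}\int_E\int\frac{d^2k_\perp}{(2\pi)^2}\,\frac{d}{D+d}\ \ge\ \frac{c}{t+M}\;} \tag{11}
$$

for every $N$ and every potential with $|v_i|<M$.

To verify the last inequality in Eq. (11), we list the values taken by $\tau$ and $\xi_\perp$.

| Lattice | $\tau$ | $\xi_\perp$ |
|---|---|---|
| sc | $2t$ | any value in $[-4t,4t]$ |
| bcc | any value in $[0,4t]$ | any value in $[-\tau,\tau]$ |
| fcc | $2t\varrho$, with $0\le\varrho\le3$ | $(3-\varrho^2)t$ |

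In each case the intervals $(\xi_\perp-\tau,\xi_\perp+\tau)$ cover the interior of the band. The average of $d/t$ over $E$ and $\mathbf k_\perp$ is therefore a positive, continuous function of $T/t\in[0,1]$, and it has a positive minimum. Also, $D+d\le M+Ct$ wherever $d>0$.

For example, in the half-filled sc band at $T\to0$, the average of $d$ is at least $(2-16/\pi^2)t$. This gives $\kappa\ge0.06/(8t+M)$.

### D. Achieving self-consistency without linearization

For a field $x$, let $Jx$ be the neutral charge distribution that solves $(U+V^C)Jx=x+\text{const}$. Appendix B shows that, under condition (3), $J$ is a well-defined symmetric matrix with

$$
0\le J\le \frac Cg\quad;\quad J\mathbf 1=0\quad;\quad J_{ii}\ge\frac cg\quad;\quad |J_{ij}|\le\frac Cg\,e^{-c\,r_{ij}} . \tag{12}
$$

Here $N>1$, and $r_{ij}$ is the distance in the periodic supercell.

Define $q=-J\epsilon$. These are the charges predicted by the charge excess functional [8] with parameters $U_\alpha$ and $\epsilon_\alpha$. Equations (1), (2) and (4) become

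$$
\delta n=q+Jv\quad;\quad (J+K[v])\,v=-q . \tag{13}
$$

Appendix C shows that these equations have exactly one solution. It also shows that screening keeps the total potential on the scale of the bandwidth:

$$
\max_i|v_i|\le Ct\qquad\text{whenever}\qquad w\le c\,(t+g). \tag{14}
$$

In this range, which we assume until Sec. III E, Eq. (11) gives $K\ge c/t$.

## III. ANALYSIS OF STATISTICS TO ALL ORDERS IN THE DISORDER

### A. Overall statistics

By Eq. (1), $|v_i|$ is the distance, measured along the $\phi$ axis, from the point $(\phi_i,\delta n_i)$ to the line $\epsilon_\alpha+U_\alpha\delta n+\phi=0$. Equations (4) and (11) bound this distance:

$$
\|\epsilon+U\delta n+\phi\|=\|v\|\le Ct\,\|\delta n\| . \tag{15}
$$

Since $J+K\ge c/t$, Eqs. (12) and (13) also give

$$
\|v\|\le Ct\,\|q\|\quad;\quad \|\delta n-q\|\le C\,\frac tg\,\|q\|\quad;\quad \|q\|\le C\,\frac wg . \tag{16}
$$

These inequalities hold separately for every arrangement, whether random, clustered or ordered. The charge excess functional is thus derived from the quantum model, with a relative error $O(t/g)$.

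A form of Eq. (15) survives without condition (3). For the $U_\alpha=0$ model of Ref. [10], every self-consistent solution obeys $\|\epsilon+\phi\|\le C(t+g+w)\|\delta n\|$, by Eqs. (11) and (C3).

### B. Species-resolved statistics

From now on, averages and norms run over both the sites and an ensemble of arrangements. The symbols $\mathrm{Var}_\alpha$ and $\mathrm{Cov}_\alpha$ refer to sites of species $\alpha$, whose concentration is $p_\alpha$. For any field $x$, $\mathrm{Var}_\alpha\,x\le\|x\|^2/p_\alpha$.

To compare the width of a trendline with its length, we need a lower bound on the length. Let $J_*=c/g$ be the lower bound on $J_{ii}$. By Eq. (12), there is a fixed radius $R$ such that $\sum_{j:\,r_{ij}>R}|J_{ij}|\le J_*/8$. We take the supercell large enough to contain a ball of this radius.

Choose a species $\beta$ with $|\epsilon_\beta-\epsilon_\alpha|\ge w>0$. Using $J\mathbf 1=0$, we can compare two environments of an $\alpha$ atom at site $i$.

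1. If all other atoms within distance $R$ are of species $\alpha$, then $|q_i|\le wJ_*/4$.
2. If they are all of species $\beta$, then $|q_i|\ge3wJ_*/4$.

Our only statistical assumption is that both patterns occur with frequency at least $p_0>0$, independently of $N$. This holds for a random alloy. It also holds with the short-range order produced by any finite-range ordering interaction at a positive annealing temperature. Constants may now depend on $p_0$.

The mean of $q_i$ is at least $wJ_*/4$ away from one of the two sets of values. Hence $\mathrm{Var}_\alpha\,q\ge c\,(w/g)^2$. Together with Eq. (16), this gives

$$
\mathrm{Var}_\alpha\,\delta n=\left[1+O(t/g)\right]\mathrm{Var}_\alpha\,q\ \ge\ c\,(w/g)^2\qquad(g\ge Ct). \tag{17}
$$

### C. Slopes and widths of the qV trendlines

The least-squares line $\delta n=m_\alpha\phi+b_\alpha$ has slope $m_\alpha=\mathrm{Cov}_\alpha(\delta n,\phi)/\mathrm{Var}_\alpha\,\phi$. Let $\rho_\alpha$ be the corresponding correlation coefficient. Equations (16) and (17) bound the ratio of scatter to length:

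$$
r_\alpha^2\equiv\frac{\mathrm{Var}_\alpha\,v}{U_\alpha^2\,\mathrm{Var}_\alpha\,\delta n}\le C\,\frac{t^2}{g^2}. \tag{18}
$$

The disorder strength has cancelled. Within one species, $\phi=-U_\alpha\delta n+v-\epsilon_\alpha$, so

$$
1+U_\alpha m_\alpha=\frac{\mathrm{Cov}_\alpha(v,\phi)}{\mathrm{Var}_\alpha\,\phi}
\quad\Longrightarrow\quad |1+U_\alpha m_\alpha|\le\frac{r_\alpha}{1-r_\alpha}. \tag{19}
$$

The best fit has a residual no larger than that of a line with slope $-1/U_\alpha$. Therefore

$$
1-\rho_\alpha^2\le r_\alpha^2 . \tag{20}
$$

Finally, $U_\alpha b_\alpha+\epsilon_\alpha$ is the species average of $v-(1+U_\alpha m_\alpha)\phi$, and Eqs. (1) and (16) give $\|\phi\|\le Cw$. We conclude that, for $g\ge Ct$ and $0<w\le cg$,

$$
\boxed{\;m_\alpha=-\frac1{U_\alpha}\left[1+O\!\left(\frac tg\right)\right]\quad;\quad
b_\alpha=-\frac{\epsilon_\alpha}{U_\alpha}+O\!\left(\frac{tw}{g^2}\right)\quad;\quad
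1-\rho_\alpha^2\le C\,\frac{t^2}{g^2}\;} \tag{21}
$$

uniformly in $N$, $T$ and $w$.

The line is thin because its length and width are set by different energies. A charge fluctuation $\delta n$ comes with Madelung fields of order $g\,\delta n$. By the sum rule, the metal needs a net potential of at most order $t\,\delta n$ to sustain that fluctuation, however strongly the impurities scatter.

### D. Leading corrections and optimality of the width

We now specialize to independently occupied sites on the sc lattice, whose density of states is bounded, and take $N\to\infty$ at fixed $T$. Let $\eta=w/g\le c$ and $g\ge t$. Appendix D shows that

$$
\|v+\chi^{-1}q\|\le C\,t\eta\,\Delta\quad;\quad \Delta=\frac tg+\eta^{1/6}\ln\frac1\eta , \tag{22}
$$

with $C$ independent of $T$.

For $g\ge Ct$, expanding $\phi=-U_\alpha\delta n+v-\epsilon_\alpha$ in the definitions of $m_\alpha$ and $\rho_\alpha$ gives

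$$
\begin{aligned}
-\frac1{m_\alpha}&=U_\alpha-\frac{\mathrm{Cov}_\alpha(\delta n,v)}{\mathrm{Var}_\alpha\,\delta n}+O(U_\alpha r_\alpha^2),\\
1-\rho_\alpha^2&=\frac{\mathrm{Var}_\alpha\,v-\mathrm{Cov}_\alpha(\delta n,v)^2/\mathrm{Var}_\alpha\,\delta n}{\mathrm{Var}_\alpha\,\phi}.
\end{aligned} \tag{23}
$$

Inserting Eqs. (16), (17) and (22), we obtain

$$
\begin{aligned}
-\frac1{m_\alpha}&=U_\alpha+h_\alpha+O(t\Delta)\quad;\quad h_\alpha=\frac{\mathrm{Cov}_\alpha(q,\chi^{-1}q)}{\mathrm{Var}_\alpha\,q},\\
U_\alpha^2\,(1-\rho_\alpha^2)&=\frac{\mathrm{Var}_\alpha(\chi^{-1}q)}{\mathrm{Var}_\alpha\,q}-h_\alpha^2+O(t^2\Delta).
\end{aligned} \tag{24}
$$

These expressions involve only the clean Lindhard function and the classical charges $q$, yet they remain valid for $w\gg t$. A local, Thomas–Fermi response would give $h_\alpha=1/\chi$ and no width. The leading width therefore measures the nonlocality of $\chi$.

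Two further conclusions follow when all $U_\alpha$ equal a common value $U$, so that $J_{\mathbf p}=1/(U+V^C_{\mathbf p})$.

1. *The exponent in the width bound is optimal.* Up to a common factor, the moments in Eq. (24) are the variances and covariance of $J_{\mathbf p}$ and $J_{\mathbf p}/\chi_{\mathbf p}$ over the zone. The leading width vanishes only if $J_{\mathbf p}/\chi_{\mathbf p}$ is an affine function of $J_{\mathbf p}$. Since both vanish at $\mathbf p=0$, this requires $\chi_{\mathbf p}$ to be constant. At half filling, however,
$$
\chi_{(\pi,\pi,\pi)}=\int_{\mathbf k}\frac{\tanh(\xi_{\mathbf k}/2T)}{2\xi_{\mathbf k}}>\int_{\mathbf k}\frac{\mathrm{sech}^2(\xi_{\mathbf k}/2T)}{4T}=\chi_{0}.
$$
Thus $(g/t)^2(1-\rho_\alpha^2)$ has a positive limit as $g/t\to\infty$ at any fixed $w/t$, $T/t$ and $U/g$.

2. *First-order theory is controlled by $w/g$.* Let $v^{(1)}=-(J+\chi)^{-1}q$ be the potential given by the formulas of Ref. [10] with the local term included. Appendix D also gives $\|v-v^{(1)}\|\le Ct\,\eta^{7/6}\ln(1/\eta)$ for all $g\ge t$. By Eq. (13), the error in the charges is at most $C/g$ times this quantity.

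### E. Saturation at very strong disorder

When $w$ is of order $g$ or larger, the lines can predict occupations outside $[0,1]$. We therefore define the truncated line

$$
\mathcal N_\alpha(\phi)=\min\left\{1-\bar n,\ \max\left\{-\bar n,\ -\frac{\epsilon_\alpha+\phi}{U_\alpha}\right\}\right\}.
$$

Equation (1) gives $-(\epsilon_\alpha+\phi_i)/U_\alpha=\delta n_i-v_i/U_\alpha$. For $v_i>0$, the distance from $\delta n_i$ to $\mathcal N_\alpha(\phi_i)$ is thus $\min\{v_i/U_\alpha,\,n_i\}$, and Eq. (C1) gives $n_i\le Ct^2/v_i^2$. For $v_i<0$ the same argument applies to $1-n_i$. Using $\min\{a,b\}\le a^{2/3}b^{1/3}$, we find

$$
|\delta n_i-\mathcal N_\alpha(\phi_i)|\le C\,(t/g)^{2/3} \tag{25}
$$

at every site and for every $w$. This absolute bound complements Eq. (21) when the charge transfer is of order one.

## IV. CONCLUSIONS

We have derived the qV relation from a self-consistent quantum model without expanding in the disorder. The central fact is that part of the density response of a tight-binding metal is exactly linear, while the remainder can only strengthen it. With intra-atomic repulsion included, the slopes are set by the Coulomb energies of the individual species. The relative width of each line is at most of order $t/g$, and this order is attained.

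The lower bound on the response also applies to the model without intra-atomic repulsion, but the thinness of the lines relies on condition (3). We have treated one band with site disorder at the Hartree level, and our constants are not optimized. The bounds therefore establish scaling laws and are not numerical error bars for particular materials. Within the model, Eq. (24) supplies the species-resolved slopes used in electrostatic corrections to the CPA [4] without a quantum supercell calculation.

## APPENDIX A: DERIVATION OF THE SUM RULE

Fix $\mathbf k_\perp$ and $E$ with $d>0$. For $\lambda\ge\lambda_0$, set

$$
A_\lambda(\theta)=H_{\mathbf k}-E+\lambda y=L_{\mathbf k}+(1+\lambda)y .
$$

The operator norm of $H_{\mathbf k}-E$ is less than $D$. Also, $y\le-d$ at $\theta=0$ and $y\ge d$ at $\theta=\pi$. Hence $A_\lambda(0)<0<A_\lambda(\pi)$.

Let $\omega>0$ and $\zeta=e^{i\theta}$. By Eq. (7), $P_\lambda(\zeta)=\zeta\,(A_\lambda+i\omega\sin\theta)$ is a matrix polynomial of degree at most two, with

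$$
P_\lambda(0)=-\tfrac12(\omega+Y+\lambda\tau). \tag{A1}
$$

This polynomial is invertible for $|\zeta|\le1$. To see this, take any vector $x\neq0$ and follow $x^\dagger(A_\lambda+i\omega\sin\theta)x$ as $\theta$ runs from $0$ to $2\pi$. It starts on the negative real axis, passes through the upper half plane to the positive axis, and returns through the lower half plane. Its winding number is $-1$.

The polynomial $x^\dagger P_\lambda(\zeta)x$ therefore has winding number zero and no zeros in the closed unit disk. In particular, $P_\lambda(\zeta)x\ne0$ there.

Put $G_\lambda=(A_\lambda+i\omega\sin\theta)^{-1}=\zeta P_\lambda^{-1}$. The resolvent identity gives

$$
\frac{\sin^2\theta}{y}(G_{\lambda_1}-G_{\lambda_0})
=-(\lambda_1-\lambda_0)\sin^2\theta\;G_{\lambda_1}G_{\lambda_0}
=\frac{\lambda_1-\lambda_0}{4}(1-\zeta^2)^2P_{\lambda_1}^{-1}P_{\lambda_0}^{-1}. \tag{A2}
$$

The last expression is analytic in the disk, so its average over the circle equals its value at $\zeta=0$. By Eq. (A1),

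$$
\int\frac{d\theta}{2\pi}\,\frac{\sin^2\theta}{y}(G_{\lambda_1}-G_{\lambda_0})
=\int_{\lambda_0}^{\lambda_1}(\omega+Y+\lambda\tau)^{-2}\,d\lambda . \tag{A3}
$$

We take Hermitian parts and integrate over $\omega>0$. The right side becomes $\pi$ times the right side of Eq. (9). On the left, $A_\lambda$ is invertible except at finitely many angles, and

$$
\int_0^\infty\mathrm{Re}\,G_\lambda\,d\omega=\int_0^\infty\frac{A_\lambda\,d\omega}{A_\lambda^2+\omega^2\sin^2\theta}=\frac{\pi\,\mathrm{sgn}A_\lambda}{2|\sin\theta|}. \tag{A4}
$$

The difference $\mathrm{sgn}A_{\lambda_1}-\mathrm{sgn}A_{\lambda_0}$ is $2\,\mathrm{sgn}\,y$ times the projector in Eq. (9). This gives the sum rule.

It remains to justify exchanging the integrals. Away from the two zeros of $y$, Eq. (A4), applied to each eigenvalue, shows absolute convergence. Near those zeros, $A_\lambda$ is invertible because $L_{\mathbf k}$ is, and $\sin\theta\ne0$. The middle expression in Eq. (A2) is then bounded by a multiple of $(1+\omega^2)^{-1}$.

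## APPENDIX B: PROPERTIES OF THE COULOMB MATRIX

Following Onsager [16], spread each charge uniformly over a spherical shell of radius $1/2$. Interactions between different sites are unchanged, and each site acquires the self-interaction $2g$. The electrostatic energy of the shells is nonnegative, so $V^C+2g\ge0$ on neutral distributions. Condition (3) then gives $U+V^C\ge cg$ there. This proves that $J$ exists and has the first two properties in Eq. (12).

Inversion reverses matrix inequalities. Hence

$$
J_{ii}\ge\frac1N\sum_{\mathbf p\ne0}\frac1{U_{\max}+V^C_{\mathbf p}}\ge \frac cg .
$$

For the decay, let $J^0$ be the matrix obtained when every $U_i$ equals $U_{\min}$. Ewald's formula shows that $V^C_{\mathbf p}$ is analytic away from $\mathbf p=0$. Near the origin it is a positive multiple of $g/p^2$ plus an analytic function. Thus $J^0_{\mathbf p}=(U_{\min}+V^C_{\mathbf p})^{-1}$ is analytic throughout the zone, and $J^0_{ij}$ decays exponentially.

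With $U'=U-U_{\min}$, the definition of $J$ gives

$$
J=(1+J^0U')^{-1}J^0\quad;\quad (1+J^0U')^{-1}=1-JU' .
$$

The inverse therefore has operator norm at most $C$.

We now use the Combes–Thomas argument [17]. Fix $j$ and conjugate by the diagonal matrix with entries $e^{\gamma r_{ij}}$. For small $\gamma$, this changes $J^0$ by at most $C\gamma/g$ in operator norm and leaves $U'$ unchanged. For a sufficiently small fixed $\gamma$, a Neumann series bounds the conjugated $J$ by $C/g$. Its $(i,j)$ entry is $e^{\gamma r_{ij}}J_{ij}$, which completes Eq. (12).

## APPENDIX C: EXISTENCE AND SIZE OF THE SELF-CONSISTENT POTENTIAL

Let $(x,x')=N^{-1}\sum_ix_ix_i'$, and let $\Omega[v]$ be the grand potential per site of free fermions in the potential $v$. Equation (13) is the stationarity condition for

$$
\tfrac12\big(v-\epsilon,\,J(v-\epsilon)\big)+\bar n\,(\mathbf 1,v)-\Omega[v].
$$

This function is strictly convex for $T>0$. Jensen's inequality gives $-\Omega\ge N^{-1}\sum_i\max\{\mu-v_i,0\}$, so it also tends to infinity in every direction. It therefore has exactly one stationary point.

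The local density of states at site $i$ has mean $v_i$ and variance $zt^2$, where $z$ is the coordination number. For $x=v_i-\mu>0$, Chebyshev's inequality gives $n_i\le4zt^2/x^2+e^{-x/2T}$. The same argument applies to holes. Since $T\le t$ and $|\mu|\le Ct$,

$$
n_i\le \frac{Ct^2}{v_i^2}\quad(v_i>0)\quad;\quad 1-n_i\le \frac{Ct^2}{v_i^2}\quad(v_i<0). \tag{C1}
$$

Set $n_*=\frac12\min\{\bar n,1-\bar n\}$. There is then a threshold $M_0=Ct$ such that

$$
v_i\ge M_0\ \Rightarrow\ \delta n_i\le-n_*\quad;\quad v_i\le-M_0\ \Rightarrow\ \delta n_i\ge n_* . \tag{C2}
$$

*Strong coupling.* Write $v=v'+v''$, where $v'$ is $v$ truncated to $[-M_0,M_0]$. Let $a=N^{-1}\sum_i|v''_i|$. By Eqs. (C2), (13) and (12),

$$
-n_*a\ \ge\ (v'',\delta n)=(v'',Jv'')+\big(v'',J(v'-\epsilon)\big)\ \ge\ -\frac Cg\,(M_0+w)\,a .
$$

If $g\ge g_0t$ and $w\le cg$, with suitable constants $g_0\ge1$ and $c$, this forces $a=0$. Hence $|v_i|\le M_0$.

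*Arbitrary coupling.* Here we use a maximum principle of the kind familiar from Thomas–Fermi theory [18], and we do not need condition (3). If $\delta n=0$, Eq. (C2) already bounds $v$. Otherwise, let $\Phi$ be the continuous periodic potential of the shells of Appendix B, with its constant chosen so that

$$
v_j=\Phi(\mathbf r_j)+\epsilon_j+(U_j-2g)\,\delta n_j .
$$

The function $\Phi$ is subharmonic away from the shells with $\delta n_i>0$. It therefore attains its maximum at a point $\mathbf x$ on one such shell $i$. For that site, Eq. (C2) gives $v_i<M_0$.

Let $\Phi_{\rm near}$ be the potential of the shells centered within distance $3/2$ of $\mathbf x$. Since $|\delta n_j|\le1$, we have $|\Phi_{\rm near}|\le C_1g$. The function $\Phi(\mathbf x)+C_1g-\Phi+\Phi_{\rm near}$ is nonnegative and harmonic in the unit ball about $\mathbf x$, and it is at most $2C_1g$ at the center.

Harnack's inequality bounds this function by $12C_1g$ at $\mathbf r_i$. Thus $\max\Phi\le\Phi(\mathbf r_i)+Cg$. Applying the same argument to the minimum, we obtain

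$$
\max_j|v_j|\le M_0+2w+Cg . \tag{C3}
$$

Equation (14) follows from the first argument when $g\ge g_0t$, and from Eq. (C3) when $g<g_0t$.

## APPENDIX D: ERROR OF THE LEADING CORRECTION

Set $t=1$, and let $\nu$ bound the sc density of states. Norms include the ensemble average, and inequalities are understood as upper limits for $N\to\infty$. Let $u$ denote either $-\chi^{-1}q$ or, for equal $U_\alpha$, the field $v^{(1)}$. Both have zero spatial mean.

We first show that, for any fixed coefficients $a_j$,

$$
\Big(\mathbb E\,\Big|\sum_ja_ju_j\Big|^4\Big)^{1/4}\le C\eta\,\Big(\sum_j|a_j|^2\Big)^{1/2}. \tag{D1}
$$

Changing the species at site $l$ changes $q_j$ by $-(\delta\epsilon_l+q_l\,\delta U_l)J'_{jl}$, where $J'$ belongs to the new arrangement. By Eq. (12), this is at most $C\eta e^{-cr_{jl}}$ in modulus. Neutrality and translation invariance give $\mathbb E\,q_j=0$.

McDiarmid's inequality [19] applies to a real function of independent variables that changes by at most $c_l$ with the $l$th variable. It states that a deviation from the mean exceeding $x$ has probability at most $2\exp(-2x^2/\sum_lc_l^2)$. For the real and imaginary parts of $\sum_ja_jq_j$, Young's inequality gives $\sum_lc_l^2\le C\eta^2\sum_j|a_j|^2$. This proves Eq. (D1) for $q$. It extends to $u$, which is a nonrandom matrix of norm at most $1/\kappa$ applied to $q$.

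Next, define $K^\sigma[v]$ by deleting the region $|y|\le\sigma$ from the integral for $\Gamma[v]$, while keeping all of $S$. We use the same bound $M=C$ for every arrangement and for $v=0$. Then $K^\sigma\ge S\ge\kappa$. As in Sec. II C, a small constant may be added to $v$ and removed at the end. At $v=0$, the sum rule applies separately to each plane wave $\mathbf p\ne0$.

Equation (13) gives

$$
\begin{aligned}
(J+K^\sigma[v])(v-u)={}&(K^\sigma[v]-K[v])\,v+(\chi-K^\sigma[0])\,u\\
&+(K^\sigma[0]-K^\sigma[v])\,u-\big[q+(J+\chi)u\big].
\end{aligned} \tag{D2}
$$

We estimate the four terms in turn.

*First term.* We have $v=L_{\mathbf k}\mathbf 1$ and $|x\psi_{\mathbf kE}(x)|\le1$. The deleted region has measure at most $2\nu\sigma$, so this term has norm at most $2\nu\sigma$.

*Second term.* This matrix is diagonal in $\mathbf p$. By Eq. (D1), each normalized Fourier amplitude of $u$ has mean square at most $C\eta^2$. At fixed $T$, the sum over $\mathbf p$ tends to a zone average. We have $0\le\psi_{\mathbf kE}-s_{\mathbf kE}\le\psi_{\mathbf kE}$ and

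$$
\int_{\mathbf p}\psi_{\mathbf kE}(\xi_{\mathbf p}-\xi_{\mathbf k})^2\le\frac{\nu}{|y|}.
$$

Minkowski's inequality therefore bounds the term by $C\eta\int_{-\sigma}^{\sigma}|y|^{-1/2}dy\le C\eta\,\sigma^{1/2}$.

*Third term.* Let $L^0_{\mathbf k}$ be $L_{\mathbf k}$ at $v=0$, and let $F$ be a fixed smooth step or bump, translated arbitrarily and rescaled to width $\gamma$. The Fourier transform of $F'$ has $L^1$ norm $C/\gamma$. Duhamel's formula and Hölder's inequality then give

$$
\big\|[F(L_{\mathbf k})-F(L^0_{\mathbf k})]u\big\|
\le\frac C\gamma\,\|v\|_4\,\sup_{s\in\mathbb R}\big\|e^{isL^0_{\mathbf k}}u\big\|_4\le\frac{C\eta^{3/2}}{\gamma}. \tag{D3}
$$

Here $\|\cdot\|_4$ is the fourth-moment norm. We used Eq. (D1), together with $\|v\|_4^2\le M\|v\|\le C\eta$.

A sharp step $\Theta$ differs from a smooth one by at most a bump $B$ of width $\gamma$. The bounded density of states gives $\|B(L^0_{\mathbf k})u\|\le C\eta\gamma^{1/2}$, and Eq. (D3) transfers this estimate to $L_{\mathbf k}$. Hence, wherever the step is located,

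$$
\big\|[\Theta(L_{\mathbf k})-\Theta(L^0_{\mathbf k})]u\big\|\le C\eta\left(\gamma^{1/2}+\frac{\eta^{1/2}}{\gamma}\right)\le C\eta^{7/6},
$$

where we chose $\gamma=\eta^{1/3}$. The function $\psi_{\mathbf kE}-s_{\mathbf kE}$ has total variation $2/|y|$, so it is a superposition of steps with that total weight. Integrating over $|y|>\sigma$ bounds the third term by $C\eta^{7/6}\ln(1/\sigma)$.

*Fourth term.* The bracket vanishes for $u=v^{(1)}$. For $u=-\chi^{-1}q$ it equals $Ju$, whose norm is at most $C\eta/g$.

Choosing $\sigma=\eta^2$ and using $J+K^\sigma\ge\kappa$ in Eq. (D2) proves both Eq. (22) and the bound on $v-v^{(1)}$.
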